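\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Src}{\mathcal S}
\newcommand{\Rec}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\grad}{grad}

\title[A short proof of uniqueness with disjoint data]{A short proof of uniqueness for the hyperbolic inverse problem with disjoint data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian, Kurylev, Lassas and Oksanen proved that the Dirichlet-to-Neumann map of $\p_t^2-\Delta_g+A+q$, with sources on a set $\Src$ and observations on a possibly disjoint set $\Rec$, determines $A$ and $q$ near $\Rec$ up to a gauge, provided that the equation is exactly controllable from $\Src$ and that $\Rec$ is strictly convex. We give a short proof. Controllability produces a bounded operator on $L^2$ that preserves the property of vanishing in a ball centered on $\Rec$. Intersecting two such balls shows that the operator is local near $\Rec$. It is therefore multiplication by a function, and this function is the gauge. The argument needs only one positive principal curvature. It also yields the global theorem for convex foliations, with an explicit finite measurement time.
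\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge2$, compact and connected, with $\p M\neq\emptyset$. We write $\nu$ for the outward unit normal, $d$ for the distance in $M$, and $B(z,r)=\{x\in M;\ d(x,z)<r\}$. For $j=1,2$ let
\[
P_j=-\Delta_g+A_j+q_j,
\]
where the vector field $A_j$ and the function $q_j$ are smooth and complex valued, and let $u=u_{j,f}$ solve
\begin{equation}\label{eq_wave}
\begin{cases}
(\p_t^2+P_j)u=0 &\text{in } (0,\infty)\times M,\\
u=f &\text{on } (0,\infty)\times\p M,\\
u=\p_tu=0 &\text{at } t=0.
\end{cases}
\end{equation}
Fix nonempty open sets $\Src,\Rec\subset\p M$, which need not meet. The measurements up to time $T$ are described by
\[
\Lambda_j^Tf=\bigl(\p_\nu u_{j,f}-\tfrac12(A_j,\nu)_g\,u_{j,f}\bigr)\big|_{(0,T)\times\Rec},
\qquad f\in C_0^\infty((0,T)\times\Src),
\]
where $(\cdot,\cdot)_g$ is extended bilinearly to complex vectors. The question is whether equal measurements force $P_1=\kappa P_2\kappa^{-1}$ for a nowhere vanishing function $\kappa$. In terms of the coefficients this relation reads
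\begin{equation}\label{gauge}
A_1=A_2+2\kappa^{-1}\grad_g\kappa,\qquad
q_1=q_2+\kappa(A_2-\Delta_g)\kappa^{-1}.
\end{equation}

Equation \eqref{eq_wave} is called exactly controllable from $\Src$ in time $T$ if $f\mapsto(u_{j,f}(T),\p_tu_{j,f}(T))$ maps $L^2((0,T)\times\Src)$ onto $L^2(M)\times H^{-1}(M)$; see \cite{BLR} for geometric criteria. Let $II(\xi,\xi)=(\nabla_\xi\nu,\xi)_g$ be the second fundamental form of $\p M$. Strict convexity of $\Rec$ means that $II$ is positive definite on $\Rec$. We need only the weaker condition
\begin{equation}\label{convex}
\text{for each $y\in\Rec$ there is $\xi\in T_y\p M$ with $II(\xi,\xi)>0$.}
\end{equation}

\begin{theorem}\label{th_local}
Suppose that \eqref{eq_wave} is exactly controllable from $\Src$ in time $T>0$ for at least one $j$, and that $\Rec$ satisfies \eqref{convex}. There is a neighborhood $\U\subset M$ of $\Rec$, depending only on $(M,g)$, $\Rec$ and $T$, with the following property. If $\Lambda_1^{2T}=\Lambda_2^{2T}$, then \eqref{gauge} holds in $\U$ for a nowhere vanishing $\kappa\in C^\infty(\overline\U)$ with $\kappa|_\Rec=1$.
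\end{theorem}

For strictly convex $\Rec$ this is the main theorem of Kian, Kurylev, Lassas and Oksanen \cite[Theorem 1]{KKLO}. The purpose of this paper is to give a simpler proof of it.

The same proof leads to a global result. By a convex foliation we mean a family of nonempty smooth hypersurfaces $\Sigma_s\subset\Mi$, $0<s\le1$, such that the sets $\Omega_s=\bigcup_{0<r<s}\Sigma_r$ satisfy:
\begin{itemize}
\item[(C1)] $\Omega_s$ is open and connected, and $\Sigma_s\subset\p\Omega_s\subset\Sigma_s\cup\Rec$.
\item[(C2)] Locally $\Omega_s$ lies on one side of $\Sigma_s$, and $\Sigma_s$ is strictly convex with respect to the normal pointing into $\Omega_s$.
\item[(C3)] In the Hausdorff distance, $\Omega_s$ depends continuously on $s$ and tends to a set $\Rec_0\subset\p M$ as $s\to0$.
\end{itemize}

\begin{theorem}\label{th_global}
Let $\Src$, $\Rec$ and $T$ be as in Theorem \ref{th_local}, and let $\Sigma_s$ be a convex foliation with $d(\cdot,\Rec)<T$ on $\overline{\Omega_1}$. If $\Lambda_1^{2T}=\Lambda_2^{2T}$, then \eqref{gauge} holds in an open set $\U\supset\overline{\Omega_1}$ for a nowhere vanishing $\kappa\in C^\infty(\overline\U)$ with $\kappa|_{\Rec\cap\U}=1$.
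\end{theorem}

Conditions (F1)--(F7) of \cite{KKLO} imply (C1)--(C3) and $\Rec\subset\overline{\Omega_1}$, and exact controllability persists when $T$ is increased. Hence Theorem \ref{th_global} contains \cite[Theorem 2]{KKLO}, which is proved there for measurements on all of $(0,\infty)$.

\begin{example}
Let $M\subset\R^3$ be a solid torus of revolution. The meridian direction verifies \eqref{convex} at every boundary point. In Theorem \ref{th_local} the set $\Rec$ may thus lie in the inner, saddle-shaped part of $\p M$.
\end{example}

The proof in \cite{KKLO} belongs to the Boundary Control method of Belishev \cite{B} and Belishev and Kurylev \cite{BK}; see also \cite{KKL}. It builds on the recovery of the metric from disjoint data by Lassas and Oksanen \cite{LO}. Waves sent from $\Src$ are made to converge to point masses, and are paired with solutions of an adjoint problem by means of Blagove\v{s}\v{c}enski\u{\i}'s identity \cite{Bl}. This requires approximate controllability for a family of domains of influence, a short cut argument near $\Rec$, the existence of waves that do not vanish at a given point, and the gluing of local gauges. We know of no other proof. The analogue on closed manifolds due to Lassas, Liu, Saksala, Shedlock and Zhao \cite{LLSSZ} follows a similar scheme. For recent progress on recovering the metric from disjoint data, see Ylinen \cite{Y}.

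Our proof has no adjoint problem, no concentrating sequences and no gluing, and it uses no result of \cite{KKLO}. Several of its ingredients are borrowed. The use of a bounded right inverse of the control map comes from \cite{KKLO}. Operators that carry the waves of one equation to those of another go back to the one-dimensional theory \cite{GL}, and related maps between eigenspaces appear in \cite{Y}. Lemma \ref{lem_support} is standard, both in the Boundary Control method and in thermoacoustic tomography \cite{FPR,SU1}, and \eqref{blago} is a dual form of Blagove\v{s}\v{c}enski\u{\i}'s identity. Almost tangent geodesics and convex foliations are familiar from \cite{SU2,UV}. That a bounded local operator is a multiplication is folklore. What appears to be new is the reduction of the problem to the locality of a single operator, and the proof of this locality by intersecting two balls.

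\subsection{Outline of the paper}

In Section \ref{sec_tools} we construct a bounded operator $K$ on $L^2(M)$ such that the wave of $P_2$ with initial velocity $a$ and the wave of $P_1$ with initial velocity $Ka$ have the same Neumann trace on $\Rec$. This trace determines whether the initial velocity vanishes in a given ball centered on $\Rec$.

In Section \ref{sec_local} we observe that each interior point near $\Rec$ lies on a short geodesic with both ends on $\Rec$. Two balls centered at these ends isolate the point. It follows that $K$ is local near $\Rec$, and Theorem \ref{th_local} holds with $\kappa=K1$.

Section \ref{sec_global} repeats the two-ball argument along the foliation, and Section \ref{sec_remarks} contains two remarks on the hypotheses.

\section{Tools from the direct problem}\label{sec_tools}

\subsection{Propagation of supports}

For $a\in L^2(M)$ let $w=w_j^a$ be the solution in $C(\R;H_0^1(M))\cap C^1(\R;L^2(M))$ of
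\[
(\p_t^2+P_j)w=0,\qquad w(0)=0,\qquad \p_tw(0)=a.
\]
We drop the index $j$ when it plays no role. Put
\[
C_jf=u_{j,f}(T),\qquad N_ja=\p_\nu w_j^a|_{(-T,T)\times\Rec}.
\]
We quote three classical facts about the wave equation. All three also underlie \cite{KKLO}.

\smallskip
\emph{Regularity} \cite{LLT}. The solutions $u_f$ and $w^a$ are smooth when $f\in C_0^\infty((0,\infty)\times\p M)$ and $a\in C_0^\infty(\Mi)$. For every $T>0$ the maps
\[
C_j:L^2((0,T)\times\Src)\to L^2(M),\qquad N_j:L^2(M)\to L^2((-T,T)\times\Rec)
\]
are bounded. The Neumann trace is the one in Green's formula, so it is the classical trace wherever $w^a$ is smooth.

\smallskip
\emph{Finite speed of propagation} \cite[Chapter 3]{KKL}. If $a=0$ in $B(z,r)$, then $w^a(t,x)=0$ for $|t|+d(x,z)<r$.

\smallskip
\emph{Unique continuation} (Tataru \cite{T}). Suppose that $\p_\nu w^a=0$ on $(-r,r)\times\Gamma$ with $\Gamma\subset\p M$ open, or that $w^a=0$ on $(-r,r)\times\Gamma$ with $\Gamma\subset\Mi$ open. Then $w^a(t,x)=0$ for $|t|+d(x,\Gamma)<r$. For this global form of the theorem see \cite[Chapter 3]{KKL} and \cite{ET}. It is valid for arbitrary smooth, time-independent lower order terms; see also \cite{LL}.

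\smallskip
The last two facts combine as follows.

\begin{lemma}\label{lem_support}
Let $z\in M$, $r>0$ and $a\in L^2(M)$. Put $\phi=\p_\nu w^a|_{\R\times\p M}$ if $z\in\p M$, and $\phi=w^a$ if $z\in\Mi$. Then $a=0$ in $B(z,r)$ if and only if $\phi$ vanishes near $(-r,r)\times\{z\}$.
\end{lemma}

\begin{proof}
Necessity follows from finite speed of propagation. Conversely, for each $r'<r$ the function $\phi$ vanishes on a cylinder $(-r',r')\times\Gamma$, where $\Gamma$ is a neighborhood of $z$. By unique continuation, $a=\p_tw^a(0)$ vanishes in $B(z,r')$.
\end{proof}

\subsection{An intertwining operator}

Interchanging the indices replaces $\kappa$ by $1/\kappa$ in both theorems. We therefore assume from now on that $C_2$ is onto and that $\Lambda_1^{2T}=\Lambda_2^{2T}$.

\begin{proposition}\label{prop_K}
There is a bounded operator $K$ on $L^2(M)$ such that
\begin{equation}\label{NK}
N_1K=N_2.
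\end{equation}
Any such operator satisfies, for all $a\in L^2(M)$ and $|\tau|<T$,
\begin{equation}\label{waves}
w_1^{Ka}(\tau)=Kw_2^a(\tau)\quad\text{in }\{x\in M;\ d(x,\Rec)<T-|\tau|\}.
\end{equation}
\end{proposition}

Both claims come from a version of d'Alembert's formula. Write
\[
J_\tau u(t)=\frac12\int_{\tau-t}^{\tau+t}u(t')\,dt'.
\]

\begin{lemma}\label{lem_dAlembert}
Let $u$ be a smooth solution of $(\p_t^2+P)u=0$ in $(\tau-r,\tau+r)\times M$ whose boundary values are odd about $t=\tau$. Then $w^{u(\tau)}(t)=J_\tau u(t)$ for $|t|<r$.
\end{lemma}

\begin{proof}
The function $J_\tau u$ vanishes on $\p M$ and at $t=0$, its initial velocity is $u(\tau)$, and $\p_t^2J_\tau u=J_\tau\p_t^2u=-PJ_\tau u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_K}]
Let $f\in C_0^\infty((0,T)\times\Src)$, and extend it to $(0,2T)\times\Src$ as an odd function about $t=T$. This does not change $u_{j,f}(T)$. Lemma \ref{lem_dAlembert} and $J_Tf=0$ give
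\[
N_jC_jf=J_T\,\p_\nu u_{j,f}=J_T\Lambda_j^{2T}f\quad\text{on }(-T,T)\times\Rec.
\]
The right-hand side does not depend on $j$, so by density
\begin{equation}\label{blago}
N_1C_1=N_2C_2.
\end{equation}
Being a bounded surjection between Hilbert spaces, $C_2$ has a bounded right inverse $C_2^\dagger$. Then $K=C_1C_2^\dagger$ satisfies \eqref{NK}.

Next, Lemma \ref{lem_dAlembert} with $u=w_j^a$ gives $N_j(w_j^a(\tau))=J_\tau N_ja$ for $|t|<T-|\tau|$, first for $a\in C_0^\infty(\Mi)$ and then by continuity for $a\in L^2(M)$. On this time interval \eqref{NK} yields
\[
N_1(w_1^{Ka}(\tau))=J_\tau N_1Ka=J_\tau N_2a=N_2(w_2^a(\tau))=N_1(Kw_2^a(\tau)).
\]
By Lemma \ref{lem_support}, the difference $w_1^{Ka}(\tau)-Kw_2^a(\tau)$ vanishes in $B(z,T-|\tau|)$ for every $z\in\Rec$. This is \eqref{waves}.
\end{proof}

\section{Local determination of the lower order terms}\label{sec_local}

In this section we prove Theorem \ref{th_local}.

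\subsection{A chord argument}

Embed $(M,g)$ isometrically in a closed Riemannian manifold $\tM$ of dimension $n$. By a \emph{chord} we mean a geodesic segment that is contained in $M$ and is shorter than the injectivity radius of $\tM$.

\begin{lemma}\label{lem_lens}
Let $x$ divide a chord with end points $z_\pm$ into arcs of lengths $r_\pm$. Then the sets
\[
L_\epsilon=B(z_-,r_-+\epsilon)\cap B(z_+,r_++\epsilon),\qquad\epsilon>0,
\]
form a basis of neighborhoods of $x$.
\end{lemma}

\begin{proof}
They are open and contain $x$. If they did not shrink to $x$, compactness would give $p\neq x$ with $d(p,z_\pm)\le r_\pm$. But in $\tM$ the chord is the only path from $z_-$ to $z_+$ of length at most $r_-+r_+$. Hence $p$ lies on the chord, and $p=x$.
\end{proof}

\begin{lemma}\label{lem_chords}
There is an open set $\V\supset\Rec$ in $M$, depending only on $(M,g)$, $\Rec$ and $T$, such that each $x\in\V\cap\Mi$ lies on a chord of length less than $T$ with both end points in $\Rec$.
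\end{lemma}

\begin{proof}
Let $y\in\Rec$, let $\xi$ be a unit vector as in \eqref{convex}, and let $\gamma$ be the geodesic of $\tM$ with initial data $(y,\xi)$. The signed distance from $\gamma(t)$ to $\p M$, positive outside $M$, equals $\frac12II(\xi,\xi)t^2+O(t^3)$. We may thus fix $\delta>0$, with $2\delta$ less than both $T$ and the injectivity radius, so that
\[
\gamma(\pm\delta)\notin M,\qquad\gamma([-\delta,\delta])\cap(\p M\setminus\Rec)=\emptyset.
\]
As $M$ and $\p M\setminus\Rec$ are closed, these properties are stable under small changes of $(y,\xi)$. Hence every $x\in\Mi$ close to $y$ is the initial point of a unit speed geodesic that has them. Follow this geodesic from $x$ in both directions until it first meets $\p M$. The result is the required chord.
\end{proof}

\subsection{Locality of the operator $K$}

Let $\Z$ be the family of open sets $O\subset M$ such that, for all $a\in L^2(M)$,
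\[
a=0\text{ in }O\quad\Longrightarrow\quad Ka=0\text{ in }O.
\]
We say that $K$ is \emph{local at $x$} if $\Z$ contains a basis of neighborhoods of $x$.

\begin{lemma}\label{lem_local}
The family $\Z$ is closed under unions and finite intersections, and $K$ is local at every point of $\V\cap\Mi$.
\end{lemma}

\begin{proof}
The claim about unions is clear, since a union of open sets reduces to a countable one. Let $O_1,O_2\in\Z$ and let $a=0$ in $O_1\cap O_2$. Then $a-1_{O_1}a$ vanishes in $O_1$ and $1_{O_1}a$ vanishes in $O_2$. Their images under $K$ both vanish in $O_1\cap O_2$, and so does their sum $Ka$.

By \eqref{NK} and Lemma \ref{lem_support}, we have $B(z,r)\in\Z$ for all $z\in\Rec$ and $r\le T$. For $x\in\V\cap\Mi$, take the chord given by Lemma \ref{lem_chords}. The sets $L_\epsilon$ of Lemma \ref{lem_lens} then belong to $\Z$ for small $\epsilon$.
\end{proof}

\subsection{Recovery of the gauge near the set $\Rec$}

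Define $\kappa=K1\in L^2(M)$.

\begin{lemma}\label{lem_gauge}
Let $V\subset\Mi$ be open. Suppose that $d(\cdot,\Rec)<T$ in $V$ and that $K$ is local at every point of $V$. Then $Ka=\kappa a$ in $V$ for all $a\in L^2(M)$. Moreover, $\kappa$ is smooth in $V$, and there
\begin{equation}\label{transport}
P_1\circ\kappa=\kappa P_2,\qquad 2\grad_g\kappa=\kappa(A_1-A_2).
\end{equation}
\end{lemma}

\begin{proof}
Every open subset of $V$ is a union of members of $\Z$, so it belongs to $\Z$. Let $E\subset M$ be an open set whose boundary has measure zero. Then $K1_E=0$ in $V\setminus\overline E$ and $K(1-1_E)=0$ in $V\cap E$. Thus $K1_E=\kappa1_E$ in $V$. Such indicators span a dense subspace of $L^2(M)$, and both $a\mapsto Ka$ and $a\mapsto\kappa a$ are continuous from $L^2(M)$ to $L^1(M)$. Hence $Ka=\kappa a$ in $V$ for all $a$.

Let $a\in C_0^\infty(\Mi)$, so that $w=w_2^a$ is smooth. By \eqref{waves}, the function $\kappa w$ equals $w_1^{Ka}$ near $\{0\}\times V$. There, in the sense of distributions,
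\[
0=(\p_t^2+P_1)(\kappa w)=P_1(\kappa w)-\kappa P_2w.
\]
The last expression is a smooth function of $t$ with values in distributions of $x$. Differentiating it at $t=0$ gives $P_1(\kappa a)=\kappa P_2a$ in $V$. Choosing $a=1$ near a given point, we get $(P_1-q_2)\kappa=0$ near that point, so $\kappa$ is smooth by elliptic regularity. This proves the first identity in \eqref{transport}. The second is obtained by comparing the first order terms in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_local}]
Let $(\rho,y)\in[0,\rho_0]\times\p M$ be boundary normal coordinates in a closed collar of $\p M$, and put
\[
\U=\{(\rho,y);\ y\in\Rec,\ 0\le\rho<\rho_0,\ [0,\rho]\times\{y\}\subset\V\}.
\]
This is an open neighborhood of $\Rec$ that does not depend on the coefficients. By Lemmas \ref{lem_chords} and \ref{lem_local}, we may apply Lemma \ref{lem_gauge} to $V=\U\cap\Mi$. The function
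\[
\kappa_0(\rho,y)=\exp\Bigl(\frac12\int_0^\rho(A_1-A_2,\p_\rho)_g(\rho',y)\,d\rho'\Bigr)
\]
is smooth and nowhere zero on the whole collar, and $\p_\rho(\kappa/\kappa_0)=0$ in $V$ by \eqref{transport}. Therefore $\kappa=c(y)\kappa_0$ in $\U$ for some $c\in C^\infty(\Rec)$.

It remains to show that $c=1$. Let $a\in C_0^\infty(\Mi)$. By \eqref{waves} we have $w_1^{Ka}=\kappa w_2^a$ near $(-T,T)\times\Rec$. Since $w_2^a$ vanishes on $\p M$, taking normal derivatives and using \eqref{NK} gives
\[
N_2a=N_1Ka=c\,N_2a.
\]
If $c(z)\neq1$ at some $z\in\Rec$, then $N_2a$ vanishes near $(-T,T)\times\{z\}$. By Lemma \ref{lem_support}, every $a\in C_0^\infty(\Mi)$ then vanishes in $B(z,T)$, which is absurd.

Thus $\kappa$ agrees in $\U$ with $\kappa_0$, which is smooth and nowhere zero on $\overline\U$ and equals $1$ on $\Rec$. Now \eqref{transport} gives $P_1=\kappa P_2\kappa^{-1}$ in $\U$, that is, \eqref{gauge}.
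\end{proof}

\section{Determination along a convex foliation}\label{sec_global}

The function $\kappa=K1$ is already defined on all of $M$. To prove Theorem \ref{th_global} we only have to enlarge the set where $K$ is local. The next lemma allows us to center the two balls at interior points.

\begin{lemma}\label{lem_interior}
If $K$ is local at $z\in\Mi$ and $0<r\le T-d(z,\Rec)$, then $B(z,r)\in\Z$.
\end{lemma}

\begin{proof}
Let $a=0$ in $B(z,r)$, let $0<\epsilon<r$, and choose $O\in\Z$ with $z\in O\subset B(z,\epsilon)$. For $|\tau|<r-\epsilon$, finite speed of propagation gives $w_2^a(\tau)=0$ in $O$. Also $d(\cdot,\Rec)<T-|\tau|$ in $O$, so \eqref{waves} gives $w_1^{Ka}(\tau)=Kw_2^a(\tau)=0$ in $O$. By Lemma \ref{lem_support}, $Ka=0$ in $B(z,r-\epsilon)$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_global}]
Let $G$ be the interior, relative to $M$, of
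\[
\Rec\cup\{x\in\Mi;\ d(x,\Rec)<T\text{ and $K$ is local at }x\}.
\]
By Section \ref{sec_local}, $G$ is a neighborhood of $\Rec$, the function $\kappa$ is smooth in $G$ and satisfies \eqref{transport} there, and $\kappa|_\Rec=1$.

We claim that $\Omega_s\subset G$ implies $\overline{\Omega_s}\subset G$. By (C1) it suffices to consider a point $x_0\in\Sigma_s$. Let $\gamma$ be a unit speed geodesic tangent to $\Sigma_s$ at $\gamma(0)=x_0$. By (C2), for small $\delta>0$ the segment $\gamma([-\delta,\delta])$ is a chord contained in $\Mi$, and its end points $z_\pm$ satisfy
\[
z_\pm\in\Omega_s,\qquad d(z_\pm,\Rec)+\delta<T.
\]
These conditions are open, so every $x$ near $x_0$ is the midpoint of a chord of length $2\delta$ that satisfies them. Lemma \ref{lem_interior} gives $B(z_\pm,\delta+\epsilon)\in\Z$ for small $\epsilon$, and $K$ is local at $x$ by Lemmas \ref{lem_lens} and \ref{lem_local}. Hence $x_0\in G$, as claimed.

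The sets $\Omega_s$ are nested, so (C3) and (C1) give $\overline{\Rec_0}\subset\overline{\Omega_1}\cap\p M\subset\Rec\subset G$. Hence $\Omega_s\subset G$ for small $s$. Let $s^*$ be the supremum of such $s$. Then $\Omega_{s^*}=\bigcup_{s<s^*}\Omega_s\subset G$, and by the claim the compact set $\overline{\Omega_{s^*}}$ lies in $G$. The continuity in (C3) now forces $s^*=1$.

The connected set $\overline{\Omega_1}$ meets $\Rec$ and lies in a component $G_0$ of $G$. Along any smooth path in $G_0$, the second identity in \eqref{transport} is a linear homogeneous differential equation for $\kappa$. As $\kappa=1$ on $\Rec$, it follows that $\kappa$ has no zeros in $G_0$. Any open $\U$ with $\overline{\Omega_1}\subset\U\subset\overline\U\subset G_0$ has the required properties.
\end{proof}

\section{Complementary remarks}\label{sec_remarks}

Controllability was used only to produce a bounded solution $K$ of \eqref{NK}. Suppose instead that $C_2$ has dense range and that $N_1$ is bounded below. Then the range of $N_1$ is closed, and by \eqref{blago} it contains the range of $N_2$. We may take $K=N_1^{-1}N_2$, and both theorems remain valid. These hypotheses, approximate controllability from $\Src$ and observability from $\Rec$, correspond to the variant considered in \cite[Section 5]{KKLO}.

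The assumption $n\ge2$, which is implicit in \cite{KKLO}, cannot be dropped. On $M=[0,1]$, with $\Src=\{0\}$ and $\Rec=\{1\}$, exact controllability holds for $T>2$ and strict convexity is vacuous. Take $A_1=A_2=0$, $q_1(x)=x$ and $q_2(x)=1-x$. By reciprocity and reflection the measurements agree. However, \eqref{gauge} would force $\kappa$ to be constant, and hence $q_1=q_2$, near $\Rec$.

\begin{thebibliography}{99}

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{B} M.~I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem{BK} M.~I. Belishev and Y.~V. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992), 767--804.

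\bibitem{Bl} A.~S. Blagove\v{s}\v{c}enski\u{\i}, \emph{The inverse boundary value problem of the theory of wave propagation in an anisotropic medium}, Trudy Mat. Inst. Steklov. 115 (1971), 39--56.

\bibitem{ET} M.~Eller and D.~Toundykov, \emph{A global Holmgren theorem for multidimensional hyperbolic partial differential equations}, Appl. Anal. 91 (2012), 69--90.

\bibitem{FPR} D.~Finch, S.~K. Patch and Rakesh, \emph{Determining a function from its mean values over a family of spheres}, SIAM J. Math. Anal. 35 (2004), 1213--1240.

\bibitem{GL} I.~M. Gel'fand and B.~M. Levitan, \emph{On the determination of a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{KKL} A.~Katchalov, Y.~Kurylev and M.~Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KKLO} Y.~Kian, Y.~Kurylev, M.~Lassas and L.~Oksanen, \emph{Hyperbolic inverse problem with data on disjoint sets}, arXiv:1602.03626. Published as \emph{Unique recovery of lower order coefficients for hyperbolic equations from data on disjoint sets}, J. Differential Equations 267 (2019), 2210--2238.

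\bibitem{LLT} I.~Lasiecka, J.-L. Lions and R.~Triggiani, \emph{Nonhomogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. 65 (1986), 149--192.

\bibitem{LLSSZ} M.~Lassas, B.~Liu, T.~Saksala, A.~Shedlock and Z.~Zhao, \emph{A hyperbolic inverse problem for lower order terms on a closed manifold with disjoint data}, arXiv:2509.19008.

\bibitem{LO} M.~Lassas and L.~Oksanen, \emph{Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets}, Duke Math. J. 163 (2014), 1071--1103.

\bibitem{LL} C.~Laurent and M.~L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. 21 (2019), 957--1069.

\bibitem{SU1} P.~Stefanov and G.~Uhlmann, \emph{Thermoacoustic tomography with variable sound speed}, Inverse Problems 25 (2009), 075011.

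\bibitem{SU2} P.~Stefanov and G.~Uhlmann, \emph{Recovery of a source term or a speed with one measurement and applications}, Trans. Amer. Math. Soc. 365 (2013), 5737--5758.

\bibitem{T} D.~Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{UV} G.~Uhlmann and A.~Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016), 83--120.

\bibitem{Y} L.~Ylinen, \emph{Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold}, arXiv:2610.00871.

\end{thebibliography}

\end{document}
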